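# Which limiting interpolation spaces are extrapolation spaces?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkin, Lykov and Milman proved that a K-space with parameter $F$ is an extrapolation space for the Lions–Peetre scale if $Tf(t)=f(t^2)/t$ is bounded on $F$. For each second index $q$, we replace this sufficient condition by a necessary and sufficient one. For parameters with the Fatou property, we show that the set of admissible $q$ is empty, a single point, or all of $[1,\infty]$, and that the last case occurs exactly when $T$ is bounded. We classify all weighted $L^r$ parameters explicitly. We also solve the multiplier problem of Astashkin and Milman for the $\Delta$ and $\Sigma$ methods on Lions–Peetre scales, including its two $L^p$ cases.

## 1. Setting and known results

For $f\ge0$ on $(0,\infty)$, $0<\theta<1$ and $1\le q<\infty$, put
$$N_qf(\theta)=\Big(q\theta(1-\theta)\int_0^\infty (t^{-\theta}f(t))^q\frac{dt}t\Big)^{1/q},\qquad N_\infty f(\theta)=\sup_t t^{-\theta}f(t).$$
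For a Banach pair $A=(A_0,A_1)$, the normalized Lions–Peetre space $A_{\theta,q}$ has norm $\|a\|_{\theta,q}=N_q[K(\cdot,a)](\theta)$. Every norm is taken to be $+\infty$ outside its space.

Except in Theorem 5, pairs are *ordered*: $\|\cdot\|_{A_0}\le\|\cdot\|_{A_1}$. This loses nothing, since replacing $A_0$ by $A_0+A_1$ does not change $K(t,a)$ for $t\le1$. For $\theta\ge1/2$, our norms are then within a factor 2 of those in [ALM].

Let $\mathcal Q$ be the cone of quasi-concave functions on $(0,1]$, extended by $f(t)=f(1)$ for $t>1$. A pair is *abundant* if every $f\in\mathcal Q$ with $f(0+)=0$ is equivalent to some $K(\cdot,a)$. An example is $(L^1,L^\infty)$ on $[0,1]$.

A *parameter* is a Banach function lattice $F$ on $(0,1]$ that contains the function $t$ and satisfies $\|f\|_F=\|\tilde f\|_F$, where $\tilde f$ is the least quasi-concave majorant of $|f|$. Thus $L^\infty(1/t)\subset F\subset L^\infty$. The K-space $A_F$ has norm $\|K(\cdot,a)\|_F$. The condition involving $\tilde f$ is only a normalization, since passing to the norm $\|\tilde f\|_F$ does not change $A_F$.

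We call $F$ *limiting* if every $f\in F\cap\mathcal Q$ is $O(t^\theta)$ for all $\theta<1$. This is necessary for $A_F\subset\bigcap_\theta A_{\theta,q}$ to hold for all pairs. It is automatic when $T$ is bounded, because then $T^nf\in L^\infty$ for all $n$.

Astashkin, Lykov and Milman ask for which $F$ the space $A_F$ can be obtained from $\{A_{\theta,q}\}$ by extrapolation. They use the functors of [As], whose norms have the form
$$\big\|\theta\mapsto\|a\|_{\theta,q}\big\|_E\quad\text{for a lattice }E.\tag{1}$$
Their main theorem [ALM, Theorem 1] states that if $T$ is bounded on $F$, then for every $q$,
$$\|a\|_{A_F}\asymp\big\|\,t\|a\|_{\theta(t),q}\big\|_F,\qquad \theta(t)=1-\frac1{2\log(e/t)}.\tag{2}$$
For Gagliardo complete pairs, the same holds with the complex interpolation norms [ALM, Theorem 3]. Their converse [ALM, Theorem 2] shows that boundedness of $T$ is necessary for the *particular formula* (2). It does not address other lattices $E$. For the $L^p$ scale, the analogue of (2) is studied in [AL09]. Sufficient, and in some cases necessary, conditions for Lorentz and Marcinkiewicz spaces are given in [AL06].

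A related question is the *multiplier problem* [AM, Problem 1]: for which weights are the $\Delta$ and $\Sigma$ methods, or the functors (1), insensitive to the second index? A weight $M$ is *tempered* if $M(\theta/2)\asymp M(\theta)$ near $0$ and $M(\frac{1+\theta}2)\asymp M(\theta)$ near $1$. Tempered weights suffice for $\Delta$ and $\Sigma$ [JM]. For the $L^p$ scale, wider sufficient conditions are recorded in [AM]:

- For $\Delta$, multipliers $\psi(e^{-e^p})$ with $\psi$ increasing and doubling [AL17].
- For $\Sigma$, multipliers $\psi(p')$ with $\psi$ increasing and $\psi(x+e^{-x})\le C\psi(x)$ [Ly].

These are the best previous results I know of.

## 2. New results

Put $m_x(t)=\min(t,e^{-x})$ for $x\ge0$. We say that a family of norms $\|\cdot\|_\theta$ *determines* $A_F$ if
$$a\in A_F,\quad b\in A_0,\quad \|b\|_\theta\asymp\|a\|_\theta\ \text{ as }\theta\to1\qquad\Longrightarrow\qquad b\in A_F.$$
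For the real and complex scales, any lattice description such as (1) or (2) implies this property. Indeed, the norms of a nonzero element of the intersection of the scale are bounded above and below on compact subintervals of $[1/2,1)$.

**Theorem 1.** Let $F$ be a limiting parameter and $q\in[1,\infty]$. The following are equivalent.

(i) There is a quasi-Banach function lattice $E$ on $[1/2,1)$ such that, for all ordered pairs, $\|a\|_{A_F}$ is equivalent to (1).

(ii) For one abundant pair, the norms $\|\cdot\|_{\theta,q}$ determine $A_F$.

(iii) There is $C$ such that, for all sequences $a_i,b_i>0$, $x_i,y_i\ge0$ and $\kappa_i\in[0,1]$,
$$\Big\|\Big(\sum_i\big(a_i^{1-\kappa_i}b_i^{\kappa_i}\,m_{(1-\kappa_i)x_i+\kappa_iy_i}\big)^q\Big)^{1/q}\Big\|_F\le C\Big\|\Big(\sum_i(a_im_{x_i})^q+(b_im_{y_i})^q\Big)^{1/q}\Big\|_F.$$
Sums are replaced by suprema when $q=\infty$.

Let $S(F)$ be the set of $q$ for which these conditions hold.

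**Theorem 2.** Let $F$ be a limiting parameter that has the Fatou property, or in which $L^\infty(1/t)$ is dense. The following are equivalent.

(a) $T$ is bounded on $F$.

(b) There are functions $q_0,q_1:[1/2,1)\to[1,\infty]$ with $\limsup_{\theta\to1}q_0<\liminf_{\theta\to1}q_1$ such that each family $\|\cdot\|_{\theta,q_i(\theta)}$ determines $A_F$ for some abundant pair.

(c) For every Gagliardo complete ordered pair, the norms of $[A_0,A_1]_\theta$ determine $A_F$.

In particular, $S(F)$ is empty, a singleton, or $[1,\infty]$. Without the extra hypothesis on $F$, (b) does not imply (a).

**Corollary 3.** Let $\|f\|_F=\|w\tilde f\|_{L^r((0,1],dt/t)}$ be a limiting parameter, with $1\le r\le\infty$, and put $\Phi(x)=\|m_x\|_F$.

- If $\Phi(x)\le C\Phi(2x)$ for all $x$, then $S(F)=[1,\infty]$.
- If this fails but $\Phi$ is equivalent to a log-convex function, then $S(F)=\{r\}$.
- Otherwise $S(F)=\emptyset$.

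In the first two cases, if $r<\infty$, there are $c_k>0$ and $\theta_k\in[1/2,1)$ with $\|a\|_{A_F}^r\asymp\sum_kc_k^r\|a\|_{\theta_k,r}^r$.

For example, $w(t)=t^{-1}\exp(-\log^\gamma(1/t))$ with $0<\gamma<1$ gives $\Phi(x)\asymp(1+x)^{(1-\gamma)/r}e^{-x^\gamma}$, so $S(F)=\{r\}$. Thus, for every $q$, Theorem 1 covers strictly more spaces than (2).

For an example with $S(F)=\emptyset$, take $r=\infty$ and $w(t)=t^{-1}e^{-\psi(\log(1/t))}$, where $\psi(x)=|[0,x]\cap\bigcup_k[4^k,4^k+k]|$. Here $\Phi=e^{-\psi}$.

**Corollary 4.** Let $E$ be a Banach function lattice on $[1/2,1)$ that has the Fatou property and contains the constants. The spaces (1) coincide for two different values of $q$ on one abundant pair if and only if
$$\big\|\phi\big(\tfrac{1+\theta}2\big)\big\|_E\le C\|\phi\|_E\quad\text{for all nondecreasing log-convex }\phi>0.\tag{3}$$
In that case they coincide for all $q$ and all ordered pairs.

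Now let $M:(0,1)\to[1,\infty)$ be arbitrary, and let $\check M$ be its greatest log-convex minorant. Put
$$d=d(\theta)=\frac{\theta(1-\theta)}2,\qquad \delta(\theta)=\log\frac{\check M(\theta-d)\,\check M(\theta+d)}{\check M(\theta)^2}.$$
For an index function $q(\cdot)$, define Banach spaces by the norms
$$\|a\|_{\Delta[q]}=\sup_\theta\frac{\|a\|_{\theta,q(\theta)}}{M(\theta)},\qquad \|a\|_{\Sigma[q]}=\inf\Big\{\sum_kM(\theta_k)\|a_k\|_{\theta_k,q(\theta_k)}:a=\sum_ka_k\Big\}.$$

**Theorem 5.** Let $q:(0,1)\to[1,\infty)$ satisfy $q(\eta)\le C_0q(\theta)$ whenever $|\eta-\theta|\le d(\theta)$. Let $q'$ be the conjugate index. The following are equivalent.

(i) $\Delta[q]=\Delta[\infty]$ for all Banach pairs.

(ii) $\Sigma[q']=\Sigma[1]$ for all Gagliardo complete Banach pairs.

(iii) There is $C$ with $\delta(\theta)\le C^{q(\theta)}$ for all $\theta$.

If $q$ is bounded, these conditions hold if and only if $\check M$ is tempered.

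For Gagliardo complete pairs, $A_{\theta,1}$ is uniformly equivalent to the $(\theta,1)$ J-space [JM]. So (i) and (ii) are the identities asked about in [AM].

**Corollary 6.** On $[0,1]$, let $L(p,q)=(L^1,L^\infty)_{1-1/p,q}$ and $M_p=M(1-1/p)$ for $1<p<\infty$.

1. $\sup_p\|f\|_p/M_p\asymp\sup_p\|f\|_{L(p,\infty)}/M_p$ if and only if, for some $C$, $\check M(1-1/p)\le\exp(C^p)$ for all $p\ge2$.
2. $\sum_pM_pL^p=\sum_pM_pL(p,1)$ if and only if, for some $C$, $\check M(1-1/p)\le\exp(C^{1/(p-1)})$ for all $p\le2$.

Two limits on scope should be noted. The lattice in Theorem 1 is in general only shown to be quasi-Banach. Also, we do not treat the variants of the multiplier problem for non-power characteristic functions or for the $\Sigma_p$ methods.

## 3. Preliminaries

For $f\in\mathcal Q$, write $f^\circ(x)=e^xf(e^{-x})$ for $x\ge0$. This function is nondecreasing. Throughout, $\varepsilon=1-\theta$. Direct computation gives
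$$N_qm_x(\theta)=e^{-\varepsilon x},\qquad \widetilde{Tm_x}=m_{x/2}.\tag{4}$$
For quasi-concave $f$ we have
$$N_\infty f\le N_qf,\qquad N_rf\le2N_qf\quad(q\le r).\tag{5}$$
The first inequality follows from $f(t)\ge f(s)\min(1,t/s)$. The second then follows from $(N_rf)^r\le\frac rq(N_qf)^q(N_\infty f)^{r-q}$. For $f\in\mathcal Q$ and $\theta\ge1/2$, with absolute constants,
$$N_qf(\theta)\asymp\Big(\varepsilon\int_0^\infty(e^{-\varepsilon x}f^\circ(x))^q\,dx\Big)^{1/q},\qquad N_\infty f(\theta)=\sup_{x\ge0}e^{-\varepsilon x}f^\circ(x).\tag{6}$$

If $f\in\mathcal Q$, $f(0+)=0$ and $q<\infty$, there are $\mu_n\ge0$ such that
$$f^q\asymp\sum_{n\ge0}\mu_nm_n^q,\qquad\text{and hence}\qquad (N_qf)^q\asymp\sum_{n\ge0}\mu_ne^{-q\varepsilon n},\tag{7}$$
with constants depending only on $q$. Indeed, the quasi-concave function $s\mapsto f(s^{1/q})^q$ is within a factor 2 of its least concave majorant. That majorant has the form $\int_{(0,1]}\min(s,v)\,d\lambda(v)$, and we take $\mu_n=\lambda((e^{-q(n+1)},e^{-qn}])$.

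**Lemma 7.** Let $F$ be limiting, and suppose the norms $\|\cdot\|_{\theta,q(\theta)}$ determine $A_F$ for an abundant pair. Then for each $\theta_0<1$ there is $C$ such that, for $g,h\in\mathcal Q$,
$$N_qg\le N_qh\ \text{ on }[\theta_0,1)\quad\Longrightarrow\quad\|g\|_F\le C\|h\|_F.$$

*Proof.* Assume $h\in F$. Then $N_q(g+h)\asymp N_qh<\infty$ near $1$, so both $h$ and $g+h$ vanish at $0+$ and are equivalent to K-functionals. By hypothesis $g+h\in F$, so $g\in F$.

If no $C$ works, choose such pairs $g_n,h_n$ with $\|h_n\|_F\le4^{-n}$ and $\|g_n\|_F\ge n$. Put $h=\sum_{n\ge1}2^nh_n\in F$ and $g=\sum_{n\ge1}g_n$. Then $N_qg\le\sum N_qh_n\le N_qh$ on $[\theta_0,1)$. Hence $g\in F$, contradicting $g\ge g_n$ for all $n$. ∎

The next lemma is a real-exponent form of the Erdős–Kővári approximation [EK]. We follow the tangent-line idea of Abakumov and Doubtsov [AD].

**Lemma 8.** Let $u$ be finite and convex on $I=(0,\infty)$ or $I=\mathbb R$. There are at most countably many affine minorants $\ell_k$ of $u$ with $u\le1+\sup_k\ell_k$ and $\sum_ke^{\ell_k}\le Ce^u$, where $C$ is absolute.

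*Proof.* Take a supporting line $\ell_0$ and let $I_0=\{u-\ell_0\le1\}$. Suppose that $I_k$, $k\ge0$, has a right endpoint $b\in I$. Let $\ell_{k+1}$ be the line through $(b,u(b)-1)$ of largest slope that stays below $u$ to the right of $b$. Its slope is at least that of $\ell_k$, so it is a minorant on all of $I$. Put $I_{k+1}=\{x\ge b:u-\ell_{k+1}\le1\}$. Proceed symmetrically to the left.

If both endpoints of $I_k$ lie in $I$, then $\ell_k$ touches $u$ in $I_k$, since otherwise its slope would not be extremal. In that case $u-\ell_k\ge1$ outside $I_k$, and $u'$ increases by at least $1/|I_k|$ on $I_k$. So the endpoints cannot accumulate in $I$, and the intervals cover $I$. This proves the first inequality.

The at most two terminal lines contribute at most $2e^u$ to the sum. For any other two neighbours, $\ell_{k+1}-\ell_k$ is nondecreasing. Evaluating at the touching points shows that it is at least $1$ to the right of $I_{k+1}$, and at most $-1$ to the left of $I_k$. Hence $\ell_k\le u+1-|k-j|$ on $I_j$. Summing over $k$ finishes the proof. ∎

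If $u$ is convex and nonincreasing on $(0,\infty)$, these lines have the form $\log c_j-\varepsilon x_j$ with $x_j\ge0$. By (4), the function $k=\sum_jc_jm_{x_j}\in\mathcal Q$ satisfies
$$e^{u(\varepsilon)-1}\le\sup_jc_je^{-\varepsilon x_j}\le N_\infty k(\theta)\le N_1k(\theta)\le Ce^{u(\varepsilon)}.\tag{8}$$

## 4. Proof of Theorem 1

We have already noted that (i) implies (ii).

**(ii) ⇒ (i).** Define
$$\|\phi\|_E=\inf\{\|h\|_F:h\in\mathcal Q,\ |\phi|\le N_qh\text{ a.e.}\}.$$
The quasi-triangle inequality follows from $N_qh_1+N_qh_2\le2N_q(h_1+h_2)$. Suppose $|\phi_n|\le N_qh_n$ with $\|h_n\|_F\le4^{-n}$. Then $h=\sum2^nh_n\in F$ and $\sum_{n>m}|\phi_n|\le2^{-m}N_qh$. This shows that $E$ is complete and that only $0$ has zero quasi-norm. Finally, Lemma 7 and continuity in $\theta$ give $\|N_qg\|_E\asymp\|g\|_F$ on $\mathcal Q$.

**(ii) ⇒ (iii).** Let $g$ and $h$ be the functions on the left and right of (iii). By (4), $N_q$ of the $i$th term on the left is a weighted geometric mean of $a_ie^{-\varepsilon x_i}$ and $b_ie^{-\varepsilon y_i}$. Hence $N_qg\le N_qh$, and Lemma 7 applies.

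**(iii) ⇒ (ii).** Let $g,h\in\mathcal Q$ with $0\ne h\in F$ and $N_qg\le N_qh$ near $\theta=1$. We must show that $g\in F$.

*Case $q<\infty$.* We construct a two-point splitting, in the spirit of Strassen's theorem on the convex order. Apply (7) to $g$ and $h$, with coefficients $\nu_n$ and $\mu_n$. After multiplying $\mu$ by a constant and increasing $\mu_0$, we still have $(\sum\mu_nm_n^q)^{1/q}\in F$, and also $\mu_0>0$ and
$$\sum_n\nu_nz^n\le P(z):=\sum_i\mu_iz^i<\infty\qquad(0<z<1).\tag{9}$$
If $P(1-)<\infty$, then $g=O(t)$ and we are done. So assume $P(1-)=\infty$.

Consider the probability distributions $p_z(i)=\mu_iz^i/P(z)$. The mass $p_z([0,n])$ is continuous in $z$, with limit $1$ at $z=0$ and limit $0$ at $z=1$. Choose $z_n$ with $p_{z_n}([0,n])=1/2$.

Call $i$ *central* for $z$ if $p_z([0,i])\ge1/4$ and $p_z([i,\infty))\ge1/4$. Put $P_i(z)=z^{-i}P(z)$. If $i$ is central for $z$, then
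$$P_i(z)\le4P_i(w)\qquad(0<w<1).\tag{10}$$
To see this, keep only the terms of $P_i(w)$ with index $\ge i$ if $w\ge z$, and only those with index $\le i$ if $w\le z$.

We claim that, for each $i$,
$$\sum_{n:\ i\text{ central for }z_n}\frac{\nu_nz_n^n}{P(z_n)}\le8.\tag{11}$$
Take finitely many such $n\ge i$, and let $w$ be the largest of the corresponding $z_n$. Since $i$ is central for $w$, (10) gives
$$\frac{z_n^n}{P(z_n)}=\frac{z_n^{n-i}}{P_i(z_n)}\le\frac{4w^{n-i}}{P_i(w)}=\frac{4w^n}{P(w)}.$$
By (9), these $n$ contribute at most $4$. For $n<i$, use the smallest $z_n$ instead. This proves (11).

Let $L_n$ and $R_n$ be the sets of indices central for $z_n$ that are $\le n$ and $>n$, respectively. Each has $p_{z_n}$-mass at least $1/4$. For $i\in L_n$ and $j\in R_n$, put
$$\pi_{nij}=\nu_n\frac{p_{z_n}(i)}{p_{z_n}(L_n)}\frac{p_{z_n}(j)}{p_{z_n}(R_n)}.$$
Apply (iii) to the family indexed by the triples $(n,i,j)$ with $\pi_{nij}>0$, taking
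$$a^q=\pi_{nij}z_n^{n-i},\qquad b^q=\pi_{nij}z_n^{n-j},\qquad x=i,\qquad y=j,\qquad\kappa=\frac{n-i}{j-i}.$$
Then $(1-\kappa)x+\kappa y=n$ and $(a^{1-\kappa}b^\kappa)^q=\pi_{nij}$. So the function on the left of (iii) is $(\sum\nu_nm_n^q)^{1/q}\asymp g$. On the right, the total coefficient of $m_i^q$ is at most
$$4\sum_{n:\ i\text{ central for }z_n}\nu_np_{z_n}(i)z_n^{n-i}\le32\mu_i,$$
by (11). Hence $g\in F$.

*Case $q=\infty$.* After adding a multiple of $t$ to $h$, we have $\sup_xe^{-\varepsilon x}g^\circ(x)\le\sup_xe^{-\varepsilon x}h^\circ(x)$ for all $\varepsilon>0$. A monotone limit extends this to $\varepsilon=0$.

Let $\psi$ be the least concave majorant of $\log h^\circ$ on $[0,\infty)$. It is finite and nondecreasing. Taking $\varepsilon$ to be the slope of a supporting line of $\psi$ at $n\ge1$ gives $\log g^\circ(n)\le\psi(n)$. So we can write $n=(1-\kappa_n)x_n+\kappa_ny_n$ with
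$$g^\circ(n)\le2h^\circ(x_n)^{1-\kappa_n}h^\circ(y_n)^{\kappa_n}.$$
Since $h^\circ(x)m_x\le h$ for all $x$, and $g\le e\sup_{n\ge1}g^\circ(n)m_n$, condition (iii) gives $g\in F$. ∎

## 5. Proof of Theorem 2

By (2) and its complex version, (a) implies (b) and (c).

**(c) ⇒ (b).** For $p=1,2$, let $A_0=\ell^p(\mathbb N_0)$ and $\|a\|_{A_1}=\|(e^na_n)\|_p$. These pairs are Gagliardo complete, and
$$K(t,a)^p\asymp\sum_n(e^n|a_n|m_n(t))^p.$$
By (7) they are abundant. By (4),
$$\|a\|_{\theta,p}\asymp\|(e^{\theta n}a_n)\|_p=\|a\|_{[A_0,A_1]_\theta}$$
uniformly in $\theta$. So (b) holds with $q_0=1$ and $q_1=2$.

The remaining implication rests on the following inequality.

**Lemma 9.** Let $1\le r_0<r_1<\infty$ and $\beta>0$. There is $C_\beta$ such that every $f\in\mathcal Q$ with $f=O(t)$ has a majorant $h\in\mathcal Q$ with $h=O(t)$, $Th\le C_\beta h$, and
$$N_{r_1}h\le C_\beta N_\infty f+\beta N_{r_0}h\quad\text{on }[1/2,1).$$

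*Proof.* Assume $f\neq0$, and let $\alpha\ge4$, to be chosen later. For $y\ge\alpha$, put
$$G(y)=f^\circ(y-\alpha),\qquad H(y)=\sup_{\lambda\ge1}\lambda^{-\alpha}G(\lambda y)=y^\alpha\sup_{v\ge y}v^{-\alpha}G(v).$$
Then $H\ge G$, the function $H$ is bounded and nondecreasing, and $y^{-\alpha}H(y)$ is nonincreasing. Since $y^\alpha e^{-y}$ decreases on $[\alpha,\infty)$, the formula $h^\circ(x)=H(x+\alpha)$ defines $h\in\mathcal Q$ with $f\le h=O(t)$. Also $h^\circ(2x)\le2^\alpha h^\circ(x)$, that is, $Th\le2^\alpha h$.

Fix $\varepsilon\le1/2$ and let $y_0=\max(\alpha,1/\varepsilon)$. Since $G$ is bounded and continuous, $y^{-\alpha}G(y)$ attains its maximum $c$ over $[y_0,\infty)$ at some point $v$. Then
$$H(y)=cy^\alpha\ \text{ on }[y_0,v],\qquad H(y)\le c\max(y,1/\varepsilon)^\alpha\ \text{ on }[\alpha,\infty).$$
Put $B=ce^{\alpha\varepsilon}(\alpha/(e\varepsilon))^\alpha$. In the rest of this proof, $C$ depends only on $r_0$ and $r_1$. By (6), the substitution $s=\varepsilon y$ and Stirling's formula,
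$$N_{r_1}h(\theta)\le Cce^{\alpha\varepsilon}\varepsilon^{-\alpha}\Big(1+\int_0^\infty s^{\alpha r_1}e^{-r_1s}ds\Big)^{1/r_1}\le CB\alpha^{1/(2r_1)}.\tag{12}$$

If $v\le2\alpha/\varepsilon$, then, using also $v\ge1/\varepsilon$,
$$N_\infty f(\theta)\ge e^{-\varepsilon(v-\alpha)}cv^\alpha\ge(e\alpha)^{-\alpha}B.$$

If $v>2\alpha/\varepsilon$, then $H(y)=cy^\alpha$ whenever $s=\varepsilon y\in[\alpha,\alpha+\sqrt\alpha]$. On that interval $s^\alpha e^{-s}\ge e^{-1/2}(\alpha/e)^\alpha$. So (6) gives
$$N_{r_0}h(\theta)\ge C^{-1}B\alpha^{1/(2r_0)}.$$

Combine each case with (12), and choose $\alpha$ so large that $C^2\alpha^{1/(2r_1)-1/(2r_0)}\le\beta$. ∎

**(b) ⇒ (a).** Choose $\theta_0$ and finite $r_0,r_1$ with $q_0\le r_0<r_1\le q_1$ on $[\theta_0,1)$. Let $0\ne f\in\mathcal Q$ with $f=O(t)$, and take $h$ from Lemma 9. Below, the constants $C$ do not depend on $f$ or $\beta$.

By (7), $N_{r_0}h\asymp e^{u(\varepsilon)}$, where $u(\varepsilon)=r_0^{-1}\log\sum\mu_ne^{-r_0\varepsilon n}$ is convex and nonincreasing. So (8) provides $k\in\mathcal Q$ with
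$$N_\infty k\asymp N_1k\asymp N_{r_0}h.$$
By (5), $N_{q_0}k\le CN_{q_0}h$ on $[\theta_0,1)$. Lemma 7 for $q_0$ therefore gives $\|k\|_F\le C\|h\|_F$. On the same interval,
$$N_{q_1}h\le2N_{r_1}h\le2C_\beta N_\infty f+C\beta N_\infty k\le CN_{q_1}(C_\beta f+\beta k).$$
Lemma 7 for $q_1$ now gives
$$\|h\|_F\le CC_\beta\|f\|_F+C\beta\|h\|_F.$$
Since $h=O(t)$, its norm is finite. Taking $\beta=1/(2C)$, we absorb the last term and obtain
$$\|Tf\|_F\le C_\beta\|h\|_F\le C'\|f\|_F.$$
Because $|Tf|\le T\tilde f$, this bound holds for all $f\in L^\infty(1/t)$.

If $F$ has the Fatou property, apply the bound to $\min(|f|,nt)$ and let $n\to\infty$. If $L^\infty(1/t)$ is dense, extend $T$ by continuity. The extension is still $T$, because convergence in $F$ implies convergence in $L^\infty$. This proves (a).

**The extra hypothesis cannot be dropped.** Let $F_0$ be the limiting parameter with norm $\sup_x\tilde f^\circ(x)/(1+x)$. Put $x_j=j!$, and let $F$ be the closed ideal of those $f\in F_0$ for which
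$$\tilde f^\circ(sx_j)/x_j\to0\quad\text{for every }s\in(0,1).$$
The function $f=\sup_jx_jm_{x_j}$ lies in $F$, since $f^\circ(x)\le1+x$ and $f^\circ(sx_j)\le x_{j-1}+1/(1-s)$. But $\widetilde{Tf}\ge x_jm_{x_j/2}$ for all $j$, so $Tf\notin F$.

Now let $g\in\mathcal Q$ and $h\in F\cap\mathcal Q$ satisfy $N_\infty g\le N_1h$ near $\theta=1$. By (6), for small $\varepsilon$,
$$g^\circ(x)\le Ce^{\varepsilon x}\varepsilon\int_0^\infty e^{-\varepsilon y}h^\circ(y)\,dy.$$
Taking $\varepsilon=1/x$ shows that $g\in F_0$. Taking $\varepsilon=\lambda/x_j$ and using dominated convergence on $y<x_j$, we get
$$\limsup_j\frac{g^\circ(sx_j)}{x_j}\le C\|h\|_F\,e^{\lambda s}\lambda\int_1^\infty ve^{-\lambda v}dv.$$
For $s<1$ the right side tends to $0$ as $\lambda\to\infty$, so $g\in F$. By (5), $S(F)=[1,\infty]$, although $T$ is not bounded on $F$. ∎

## 6. Proofs of Corollaries 3 and 4

**Corollary 3.** Suppose $S(F)\ne\emptyset$. Apply Theorem 1(iii) with a single term, $a=1/\Phi(x)$ and $b=1/\Phi(y)$. This gives
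$$\Phi((1-\kappa)x+\kappa y)\le C\Phi(x)^{1-\kappa}\Phi(y)^\kappa.\tag{13}$$
Equivalently, $\log\Phi$ is within a bounded distance of its greatest convex minorant. Conversely,
$$\Big\|\Big(\sum_i(c_im_{x_i})^r\Big)^{1/r}\Big\|_F=\big\|(c_i\Phi(x_i))_i\big\|_{\ell^r},\tag{14}$$
so (13) implies Theorem 1(iii) with $q=r$.

If $T$ is bounded, then $\Phi(x)\le C\Phi(2x)$ by (4). The converse follows from (4), (14) and (7). When $r=\infty$, use $f\asymp\sup_nf^\circ(n)m_n$ in place of (7). Since $F$ has the Fatou property, Theorem 2 gives the trichotomy.

Finally, let $r<\infty$ and $\Phi\asymp e^u$ with $u$ convex. Dominated convergence gives $\Phi(x)\to0$, so $u$ decreases. Also $u'(x)\to0$: otherwise $\sum_ne^{\varepsilon n}m_n\in F$ for some $\varepsilon>0$, and $F$ would not be limiting.

Choose $x_0>0$ with $u'(x_0)\ge-1/2$, and replace $u$ on $(-\infty,x_0]$ by its tangent at $x_0$. Lemma 8 gives $\Phi(x)^r\asymp\sum_kc_k^re^{-r\varepsilon_kx}$ for $x\ge0$, with $0<\varepsilon_k\le1/2$. By (7) and (14),
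$$\|f\|_F^r\asymp\sum_n\mu_n\Phi(n)^r\asymp\sum_kc_k^r\big[N_rf(1-\varepsilon_k)\big]^r$$
for $f\in\mathcal Q$ with $f(0+)=0$. For other $f\in\mathcal Q$, both outer expressions are infinite. ∎

**Corollary 4.** Suppose the spaces coincide for $q_0<q_1$. The norm $\|f\|_F=\|N_{q_0}\tilde f\|_E$ defines a limiting parameter with the Fatou property, and both scales determine $A_F$. By Theorem 2, $T$ is bounded on $F$.

Given $\phi$, let $u(\varepsilon)=\log\phi(1-\varepsilon)$, extended as a constant for $\varepsilon\ge1/2$, and take $k$ from (8). Then $\|k\|_F\le C\|\phi\|_E$. By (4) and (8),
$$N_{q_0}\widetilde{Tk}(\theta)\ge\sup_jc_je^{-\varepsilon x_j/2}\ge e^{-1}\phi\big(\tfrac{1+\theta}2\big).$$
Taking norms in $E$ proves (3).

Conversely, (6) gives $N_1f(\theta)\le CN_\infty f(\frac{1+\theta}2)$, and $N_\infty f$ is nondecreasing and log-convex. Now apply (3) and (5). ∎

## 7. The multiplier problem

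We use the strong fundamental lemma [CJM] in the following form. Suppose the pair is Gagliardo complete, $K(t,a)\to0$ as $t\to0$, and $K(t,a)/t\to0$ as $t\to\infty$. Then $a=\sum a_n$ in $A_0+A_1$, with $a_n\in A_0\cap A_1$ and
$$\sum_n\min(\|a_n\|_{A_0},t\|a_n\|_{A_1})\le\gamma K(t,a)\qquad(t>0),\tag{15}$$
where $\gamma$ is absolute.

### Proof of Theorem 5

By (5), we always have $\Delta[q]\subset\Delta[\infty]$ and $\Sigma[1]\subset\Sigma[q']$. Put $u=\log\check M$ and $\tau(t)=\inf_\eta M(\eta)t^\eta$. The function $\tau$ is concave. Since $\eta\mapsto\tau(t)t^{-\eta}$ is a log-affine minorant of $M$, we have $\tau(t)\le\check M(\eta)t^\eta$ for all $\eta$.

Fix $\theta$, and write $B_\pm=\check M(\theta\pm d)/\check M(\theta)$, so that $B_+B_-=e^\delta\ge1$. Using $\eta=\theta$ and $\eta=\theta\pm d$ gives
$$\tau(t)\le M(\theta)t^\theta\omega(t),\qquad\omega(t)=\min(1,B_+t^d,B_-t^{-d}).$$
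With $q=q(\theta)$, direct integration gives
$$\theta(1-\theta)\int_0^\infty\omega^q\,\frac{dt}t=2\delta+\frac4q.\tag{16}$$

**(iii) ⇒ (i).** If $\|a\|_{\Delta[\infty]}\le1$, then $K(\cdot,a)\le\tau$. By (16),
$$\|a\|_{\theta,q}\le(2q\delta+4)^{1/q}M(\theta)\le CM(\theta).$$

**(iii) ⇒ (ii).** Let $a\in A_{\theta,q'}$. Decompose it as in (15), and write the nonzero terms of that sum as $c_n\min(1,s_nt)$. Then $\|a_n\|_{\eta,1}\le c_ns_n^\eta$ for all $\eta$, so $\|a_n\|_{\Sigma[1]}\le c_n\tau(s_n)$.

Since $\omega(1/t)\ge\omega(s)\min(st,1/(st))^d$, we have
$$\int_0^\infty\min(1,st)\,t^{-\theta}\omega(1/t)\frac{dt}t\ge s^\theta\omega(s)\Big(\frac1{1-\theta+d}+\frac1{\theta+d}\Big)\ge\frac{2s^\theta\omega(s)}{3\theta(1-\theta)}.$$
Sum over $n$ and apply (15), Hölder's inequality and (16):
$$\|a\|_{\Sigma[1]}\le\tfrac32\gamma M(\theta)\,\theta(1-\theta)\int_0^\infty K(t,a)t^{-\theta}\omega(1/t)\frac{dt}t\le\tfrac32\gamma(2\delta+4)^{1/q}M(\theta)\|a\|_{\theta,q'}.$$
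By (iii), the factor $(2\delta+4)^{1/q}$ is bounded in $\theta$, and (ii) follows.

**Test functions for the converses.** We may assume $\delta=\delta(\theta)\ge4$. Let $\psi(s)=\log\tau(e^s)$, which is concave, and let
$$J=(-d^{-1}\log B_+,\ d^{-1}\log B_-),\qquad|J|=\delta/d.$$
For $s\in J$, the convex function $\eta\mapsto u(\eta)+\eta s$ is strictly larger at $\theta\pm d$ than at $\theta$. So the infimum $\psi(s)=\inf_\eta(\log M(\eta)+\eta s)$ may be restricted to $|\eta-\theta|<d$. In particular, $\psi'$ varies by at most $2d$ on $J$.

Cut $J$ into $n=\lceil\sqrt\delta\rceil$ equal intervals. On the interior $I$ of one of them, $\psi'$ varies by at most $2d/n$. Note that $|I|\cdot2d/n\le2$.

Take $s_0\in I$ where $\psi$ is differentiable. Along a minimizing sequence for $\psi(s_0)$, the lines $\log M(\eta)+\eta s$ converge to the tangent of $\psi$ at $s_0$, because every subsequential limit is a supporting line there. That tangent exceeds $\psi$ by at most $2$ on $I$. Hence some $\eta$ with $|\eta-\theta|<d$ satisfies
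$$M(\eta)t^\eta\le e^3\tau(t)\qquad(\log t\in I).$$
Put $\lambda=\eta(1-\eta)|I|$. Since $\eta(1-\eta)\ge d$, we have $\lambda\ge\delta/n\ge\sqrt\delta/2\ge1$. As $q(\eta)\le C_0q(\theta)$, condition (iii) will follow once we prove $\lambda\le C^{q(\eta)}$.

Let $f_I$ be the continuous concave function that equals $t^\eta$ for $\log t\in I$, is proportional to $t$ to the left of that interval, and is constant to the right. Quasi-concavity of $\tau$ and direct integration give
$$M(\eta)f_I\le e^3\tau,\qquad N_rf_I(\eta)=(1+r\lambda)^{1/r},\tag{17}$$
where the last expression is $1$ for $r=\infty$. We work in $(L^1,L^\infty)$ on $(0,\infty)$, where $f_I$ is the K-functional of $f_I'$. By the closed graph theorem, the equalities in (i) and (ii) entail equivalence of norms.

**(i) ⇒ (iii).** By (17), $\|f_I'\|_{\Delta[\infty]}\le e^3/M(\eta)$. So (i) gives $(1+q(\eta)\lambda)^{1/q(\eta)}\le C$, as required.

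**(ii) ⇒ (iii).** Define a continuous seminorm on $L^1+L^\infty$ by
$$\rho(b)=\eta(1-\eta)\int_{\log t\in-I}t^{-\eta}K(t,b)\frac{dt}t.$$
Let $R(s)$ be the same integral with $\min(1,st)$ in place of $K(t,b)$. Then $R(s)\le s^\eta$ for all $s$. Moreover, $R$ is proportional to $s$ for $\log s\le\inf I$, and constant for $\log s\ge\sup I$. Therefore $R\le f_I$.

If $\|b\|_{\zeta,1}<\infty$, concavity gives $K(t,b)=\int\min(1,st)\,d\mu(s)$ for a positive measure $\mu$, and then $\|b\|_{\zeta,1}=\int s^\zeta d\mu$. By (17),
$$M(\eta)\rho(b)\le e^3\int\tau\,d\mu\le e^3M(\zeta)\|b\|_{\zeta,1}.$$
Hence $M(\eta)\rho\le e^3\|\cdot\|_{\Sigma[1]}$.

Apply this to $b=f_{-I}'$, for which $\rho(b)=\lambda$. With $p=q'(\eta)$, condition (ii) gives
$$\lambda\le C\|b\|_{\eta,p}=C(1+p\lambda)^{1/p}\le2C\lambda^{1/p}.$$
Thus $\lambda\le(2C)^{q(\eta)}$.

**Bounded $q$.** Regard $u''$ as a positive measure. Then
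$$\delta(\theta)=\int(d-|\eta-\theta|)_+\,u''(d\eta)\ge\frac d2\,u''\big([\theta-d/2,\theta+d/2]\big).$$
The intervals on the right, taken at the points $\theta_k=1-\frac12(7/8)^k$, cover $[1/2,1)$. Summing over $\theta_k\le\theta$ gives
$$(1-\theta)|u'(\theta)|\le C\Big(1+\sup_{[1/2,\theta]}\delta\Big)\qquad(\theta\ge1/2),\tag{18}$$
and a symmetric bound holds for $\theta\le1/2$. So if $\delta$ is bounded, $\check M$ is tempered. The converse holds because $\check M$ is continuous, and monotone near each endpoint. ∎

### Proof of Corollary 6

Hardy's inequality and its reverse for decreasing functions state that
$$p'\|f\|_p^p\le\int_0^\infty(f^{**})^p\,dt\le(p')^p\|f\|_p^p.$$
Hence $\|f\|_{L(p,p)}\asymp\|f\|_p$ uniformly in $p$.

In part 1, take $q(\theta)=1/(1-\theta)$ on the half-range $\theta\ge1/2$. In part 2, take $q(\theta)=1/\theta$ on the half-range $\theta\le1/2$. By (18), its symmetric version and $u\ge0$, the stated growth bound is equivalent to $\delta\le C^q$ on the relevant half-range.

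The sufficiency proofs above treat each $\theta$ separately, so they apply on that half-range. The other half is covered by $M\ge1$ and the elementary bounds
$$\|f\|_p\le C\|f\|_{L(3,\infty)}\quad(p\le2),\qquad\|f\|_{L(3/2,1)}\le C\|f\|_p\quad(p\ge2).$$

For necessity, convexity of $u$ gives a constant $s_*\ge0$ such that $J\subset(-\infty,s_*]$ for $\theta\ge1/2$, and $-J\subset(-\infty,s_*]$ for $\theta\le1/2$. So the test functions $f_I$ in part 1 and $f_{-I}$ in part 2 are constant for $t\ge e^{s_*}$. Restricting their derivatives to $[0,1]$ changes the K-functionals by a factor of at most $e^{s_*}$. The necessity proofs therefore apply on $[0,1]$. ∎

## References

[AD] E. Abakumov, E. Doubtsov, *Moduli of holomorphic functions and logarithmically convex radial weights*, Bull. London Math. Soc. 47 (2015); arXiv:1301.6216.

[As] S. V. Astashkin, *Extrapolation properties of the scale of $L_p$-spaces*, Sb. Math. 194 (2003), 813–832.

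[AL06] S. V. Astashkin, K. V. Lykov, *Extrapolatory description for the Lorentz and Marcinkiewicz spaces "close" to $L_\infty$*, Sibirsk. Mat. Zh. 47 (2006), 974–992.

[AL09] S. V. Astashkin, K. V. Lykov, *Strong extrapolation spaces and interpolation*, Siberian Math. J. 50 (2009), 199–213.

[AL17] S. V. Astashkin, K. V. Lykov, *Jawerth–Milman extrapolation theory: some recent developments with applications*, Contemp. Math. 693 (2017), 7–53.

[ALM] S. V. Astashkin, K. V. Lykov, M. Milman, *Limiting interpolation spaces via extrapolation*, J. Approx. Theory 240 (2019), 16–70; arXiv:1803.10659.

[AM] S. V. Astashkin, M. Milman, *Extrapolation: stories and problems*, arXiv:2004.03655.

[CJM] M. Cwikel, B. Jawerth, M. Milman, *On the fundamental lemma of interpolation theory*, J. Approx. Theory 60 (1990), 70–82.

[EK] P. Erdős, T. Kővári, *On the maximum modulus of entire functions*, Acta Math. Acad. Sci. Hungar. 7 (1956), 305–317.

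[JM] B. Jawerth, M. Milman, *Extrapolation theory with applications*, Mem. Amer. Math. Soc. 89 (1991), no. 440.

[Ly] K. V. Lykov, *Extrapolation of operators acting into quasi-Banach spaces*, Sb. Math. 207 (2016), 85–112.
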